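\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\Suc}{Suc}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}
\title{Merge-width and Boolean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that posets, and in fact arbitrary digraphs, of bounded merge-width have bounded Boolean dimension.
This covers all classes of bounded twin-width, whereas the statement was previously known for bounded cliquewidth.
The proof is elementary and gives explicit bounds.
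It transfers the iterated unfolding of Micek and Wiechert from posets to a tree that encodes the digraph.
As a second result, the dichromatic number of a tournament of bounded twin-width is at most a polynomial in its clique number.
This confirms a conjecture of Aboulker, Aubian, Charbit, and Lopes.
\end{abstract}

\maketitle

\section{Introduction}

We study how many linear orders it takes to describe a finite poset, or any other finite binary relation.
The \emph{Boolean dimension} of a loopless digraph $D$, denoted by $\bdim(D)$, is the least $b$ for which there are linear orders $<_1,\ldots,<_b$ on the vertices and a Boolean function $\phi$ such that, for all distinct vertices $x$ and $y$,
\[
(x,y)\text{ is an arc of }D\iff \phi(x<_1y,\ldots,x<_by)=1.
\]
A poset is identified with its strict order relation, and a graph with a symmetric digraph.
For posets, requiring $\phi$ to be the conjunction gives the usual dimension.
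The parameter goes back to Gambosi, Ne\v{s}et\v{r}il, and Talamo~\cite{GNT90} and to Ne\v{s}et\v{r}il and Pudl\'ak~\cite{NP89}.
The main problem about it is to find out which structural restrictions keep it bounded; see also~\cite{ABSZ24}.

We solve this problem affirmatively for twin-width~\cite{BKTW22} and for the more general merge-width of Dreier and Toru\'nczyk~\cite{DT25}.
Merge-width is a family of parameters $\mw_r$, one for each radius $r$, and a class has \emph{bounded merge-width} if each of them is bounded on the class.
One radius is enough for us.

\begin{theorem}\label{thm:main}
Posets and digraphs of bounded merge-width have bounded Boolean dimension.
More precisely, if $\mw_{12}(D)\leq k$, then the arc set of $D$ is the symmetric difference of at most $(25k^3)^{2^{k^2}}$ strict partial orders, each of dimension at most $2^{k^2+1}+1$.
\end{theorem}

Most earlier bounds concern tree-like posets.
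M\'esz\'aros, Micek, and Trotter~\cite{MMT20} bounded the Boolean dimension of a poset in terms of that of its blocks.
Felsner, M\'esz\'aros, and Micek~\cite{FMM20} bounded it in terms of the treewidth of the cover graph.
The result closest to ours is due to Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW23}, who used Colcombet's factorization theorem to handle all posets and digraphs of bounded cliquewidth.
Bounded cliquewidth implies bounded twin-width, which implies bounded merge-width, and neither implication can be reversed.
To our knowledge, boundedness of Boolean dimension was open already for twin-width.
In another direction, Blake, Micek, and Trotter~\cite{BMT22} treated posets with a planar cover graph and a unique minimal element.
Their theorem is incomparable with ours, since these posets contain all two-dimensional posets and have unbounded merge-width.

The plan of our proof comes from the work of Micek and Wiechert~\cite{MW17} on topological minors of cover graphs.
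They apply the unfolding of Streib and Trotter~\cite{ST14} again and again.
Each round confines the problem to one layer at a bounded price, and leaves behind a set that supports this layer from the outside.
Too many supports yield a clique subdivision, so the number of rounds is bounded.
We unfold a tree of pairs of vertex sets in the same spirit.
Inside a layer, every relevant node has an attachment to the outside, which it loses when we pass to that layer, and merge-width limits the number of attachments.

Three further ideas are borrowed.
We reassemble the layers by substitution with a delay, as in the delayed decompositions of Bourneuf and Thomass\'e~\cite{BT25}; see also~\cite{PS23,BBGT24}.
Our trees are relatives of signed tree models~\cite{BDSZ24}.
Selecting the topmost nodes with a given property is a form of the freezing technique described in~\cite{BG25}.

Our second theorem concerns coloring.
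The \emph{dichromatic number} $\vec\chi(D)$ is the least number of sets inducing acyclic subdigraphs that cover the vertices of $D$.
Given a linear order $\prec$ on the vertices, the \emph{backedge graph} $D^\prec$ has an edge $xy$ for each arc $(x,y)$ with $y\prec x$.
The \emph{clique number} $\vec\omega(D)$ is the minimum of $\omega(D^\prec)$ over all choices of $\prec$.
Aboulker, Aubian, Charbit, and Lopes~\cite{AACL23} conjectured a positive answer to the following question.

\begin{problem}\label{prob:tournaments}
Is the dichromatic number of a tournament bounded in terms of its clique number and its twin-width?
\end{problem}

\begin{theorem}\label{thm:chi}
For every $k$ there is $c$ such that $\vec\chi(D)\leq\vec\omega(D)^c$ for all digraphs $D$ with $\mw_{12}(D)\leq k$.
In particular, Problem~\ref{prob:tournaments} has a positive answer, with a bound polynomial in the clique number.
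\end{theorem}

For undirected graphs, a polynomial bound under bounded twin-width is proved in~\cite{BT25}, and a superpolynomial one under bounded merge-width in~\cite{BG25}.
These results cannot simply be applied to $D^\prec$, because $\prec$ need not respect the structure of $D$.
For instance, every permutation graph is a backedge graph of a transitive tournament.
Boolean dimension suits the problem because it tolerates an arbitrary additional linear order.

We record two more consequences.
The first is a dense counterpart of the bounds on dimension in~\cite{MW17,JMW18}, and standard examples show that it fails for the usual dimension.
The second extends a result of Esperet, Harms, and Kupavskii~\cite{EHK22} on classes of structurally bounded expansion.
The \emph{sign-rank} of a digraph is the least rank of a real matrix, indexed by pairs of vertices, that is negative on the arcs and positive elsewhere.

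\begin{corollary}\label{cor:more}
Let $\mathcal C$ be a class of graphs of bounded merge-width.
\begin{enumerate}
\item Posets of bounded height with cover graphs in $\mathcal C$ have bounded Boolean dimension.
\item The graphs in $\mathcal C$ have bounded sign-rank.
\end{enumerate}
\end{corollary}

We have not optimized the radius in Theorem~\ref{thm:main}.
Since radius $2$ suffices for the results of~\cite{BG25}, we ask the following.

\begin{problem}
Is $\bdim(D)$ bounded in terms of $\mw_2(D)$?
\end{problem}

Section~\ref{sec:prelim} contains the definitions and the unfolding lemma.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and derive its consequences in Section~\ref{sec:chi}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and loopless, and they may contain opposite arcs.
We write $D(x,y)=1$ if $(x,y)$ is an arc of $D$, and $D(x,y)=0$ otherwise.
Digraphs on a common vertex set are added modulo $2$.
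We put $[m]=\set{1,\ldots,m}$.

Following~\cite{DT25}, a \emph{construction sequence} for a digraph $D$ on $V$ maintains a partition of $V$ and a set of \emph{resolved} ordered pairs of distinct vertices.
At the start, the parts are singletons and no pair is resolved.
A step either merges two parts, or takes parts $X,Y$ (possibly equal) and resolves all unresolved pairs in $X\times Y$.
In the latter case these pairs must all be arcs (a \emph{positive} step) or all be non-arcs (a \emph{negative} step).
At the end there is one part and every pair is resolved.
The \emph{radius-$r$ width} of the sequence is the largest number of parts that is ever met by a ball of radius $r$ in the undirected graph of currently resolved pairs.
Its minimum over all construction sequences is $\mw_r(D)$.
A construction sequence of an undirected graph fits this definition, with the same width, if we resolve $X\times Y$ and $Y\times X$ in consecutive steps.

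Distinct parts $X,Y$ are \emph{homogeneous} if $D$ is constant on $X\times Y$ and constant on $Y\times X$.
The \emph{twin-width} of $D$ is at most $w$ if the singletons can be merged into one part, two parts at a time, so that each part is always homogeneous to all but at most $w$ other parts.
The next observation is from~\cite{DT25}.

\begin{obs}\label{obs:tww}
If $D$ has twin-width at most $w$, then $\mw_r(D)\leq 2+w+\cdots+w^r$.
\end{obs}

To see this, follow the given merges.
Before each merge, resolve in both directions every homogeneous pair of parts that will end up inside one part or inside a non-homogeneous pair.
A ball of radius $r$ then meets at most $1+w+\cdots+w^r$ parts of the partition obtained by this merge.

For $N\geq2$ and $d\geq3$, let $\Sigma(N,d)$ be the class of digraphs that are sums of $N$ strict partial orders of dimension at most $d$.
An antichain has dimension at most $2$, so these classes contain all digraphs without arcs, and they grow with $N$ and $d$.
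Every member of $\Sigma(N,d)$ has Boolean dimension at most $Nd$.
To \emph{substitute} a digraph $H$ for a vertex $x$ means to replace $x$ by a copy of $H$, each vertex of which inherits the in- and out-neighbors of $x$.

\begin{obs}\label{obs:closure}
Let $N,N'\geq2$ and $d\geq3$.
\begin{enumerate}
\item $\Sigma(N,d)$ is closed under induced subdigraphs, substitution, and disjoint unions.
\item The sum of members of $\Sigma(N,d)$ and $\Sigma(N',d)$ lies in $\Sigma(N+N',d)$.
\item If $D\in\Sigma(N,d)$ and $X,Y$ are sets of vertices, then keeping only the arcs in $X\times Y$ yields a member of $\Sigma(N,d+2)$.
\item A digraph with arc set $\set{(x,y)\in X\times Y\mid x\neq y}$ lies in $\Sigma(2,3)$.
\end{enumerate}
\end{obs}
\begin{proof}
Restriction and substitution can be carried out summand by summand, and within a summand linear order by linear order.
A disjoint union is a substitution into a digraph without arcs.
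This gives (i), and (ii) is immediate.

Let $Q$ be a partial order on $X\cup Y$ with a linear extension $L$.
Let $L'$ list the blocks $X-Y$, $X\cap Y$, $Y-X$ in this order, each sorted by $L$.
Obtain $L''$ from $L'$ by reversing the order inside the first block and inside the last block.
Then $Q\cap(X\times Y)=Q\cap L'\cap L''$.
Vertices outside $X\cup Y$ can be added as isolated vertices.
Applying this to each summand gives (iii), and applying it to a linear order and its reverse gives (iv).
\end{proof}

We now introduce the objects to be unfolded.
Rooted trees grow downwards, and the words \emph{above} and \emph{below} allow equality.
We write $T_g$ for the set of nodes below $g$, and $g\wedge h$ for the lowest node above both $g$ and $h$.

A \emph{model} $\calM$ consists of two disjoint finite sets, whose elements are called \emph{rows} and \emph{columns}, and a finite rooted tree $T$.
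Every node $g$ has a \emph{time} $t(g)\in\set{0,1,\ldots}\cup\set{\infty}$, a \emph{weight} $\mu(g)\in\set{0,1}$, and a set $S(g)$ of rows and columns containing at least one of each.
The set of the root contains all rows and columns.
Nodes of time $\infty$ are called \emph{pins}.
We require the following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item If $h$ is a child of $g$, then $t(g)<t(h)$ and $S(h)\subseteq S(g)$.
\item If $S(g)\cap S(h)$ contains a row and a column, then one of $g,h$ is above the other.
\item Pins have weight $0$, and their sets have size $2$ and are pairwise disjoint.
\item If $\mu(h)=1$ and $t(h)<t(g)$, then $S(h)$ contains all or none of the rows of $S(g)$, and all or none of the columns of $S(g)$.
\end{enumerate}
Pins are leaves by (M1).
Restricting $\calM$ to $T_g$ and $S(g)$ gives a model $\calM_g$.
Changing some weights to $0$ also gives a model.

The \emph{points} of $\calM$ are the sets of the pins, together with the singletons of all remaining rows and columns.
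A pair $(x,x')$ of distinct points is \emph{proper} if $x$ contains a row and $x'$ contains a column.
For a set $Z$ of nodes, a row $a$, and a column $b$, let
\[
F_Z(a,b)=\sum_{g\in Z\,:\,a,b\in S(g)}\mu(g)\pmod 2.
\]
The digraph $D(Z)$ has the points as vertices.
Its arcs are the proper pairs $(x,x')$ such that $F_Z(a,b)=1$ for the row $a\in x$ and the column $b\in x'$.
We put $D(\calM)=D(T)$.
Note that $D(Z\cup Z')=D(Z)+D(Z')$ when $Z$ and $Z'$ are disjoint.

A \emph{contact} of a node $g$ is a node $h$ with $t(h)\geq t(g)$ and $S(h)\cap S(g)\neq\emptyset$.
Two nodes are \emph{linked} if they have a common contact.
An \emph{attachment} of $g$ is a node of the form $g\wedge h$, where $h$ is a contact of $g$ outside $T_g$.

\begin{obs}\label{obs:points}
Let $g$ and $g'$ be nodes of a model $\calM$.
\begin{enumerate}
\item If some point meets both $S(g)$ and $S(g')$, then $g$ and $g'$ are linked.
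\item A pin whose set is contained in $S(g)$ lies in $T_g$.
\item $D(T_g)$ consists of isolated vertices and a copy of $D(\calM_g)$ on the points meeting $S(g)$.
\end{enumerate}
\end{obs}
\begin{proof}
If the point in (i) is the set of a pin, then this pin is a common contact.
Otherwise $S(g)$ meets $S(g')$, and one of $g,g'$ with the larger time is a common contact.
Item (ii) follows from (M2).
By (ii), the map $x\mapsto x\cap S(g)$ is a bijection from the points meeting $S(g)$ to the points of $\calM_g$, which gives (iii).
\end{proof}

A \emph{core} of $\calM$ is a set $K$ of nodes that contains the root, contains no pin, and is closed under taking parents.
Its \emph{terminals} are the nodes outside $K$ whose parent is in $K$.

We \emph{unfold} a core $K$ as follows.
A node $g$ is \emph{enclosed} by $u$ if $g\in T_u-\set{u}$ and all contacts of $g$ lie in $T_u$.
The root is the \emph{leader} of level $0$.
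If $u$ is a leader of level $i$, then its \emph{successors} are the topmost nodes of $K$ that are enclosed by $u$, and they are leaders of level $i+1$.
Let $\Suc_j(u)$ be the set of leaders reached from $u$ by passing to a successor $j$ times.
For a leader $u$ define
\begin{align*}
Z_u&=T_u-\bigcup\nolimits_{v\in\Suc_1(u)}T_v,\qquad K_u=K\cap Z_u,\\
W(u)&=\set{x\mid x\text{ is a point meeting }S(v)\text{ for some }v\in\Suc_1(u)}.
\end{align*}
The sets $Z_u$ partition $T$, and those of one level form a layer of the unfolding.
The set $K_u$ is a core of $\calM_u$.
Each of its terminals is either a successor of $u$, or a terminal $\tau$ of $K$ with $T_\tau\subseteq Z_u$.

The first item of the next lemma provides the outside support that makes our induction progress.
The other items will let us put the layers back together.

\begin{lemma}\label{lem:unfold}
Let $u$ be a leader.
\begin{enumerate}
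\item Every node of $K_u-\set{u}$ has an attachment outside $T_u$.
\item Every point in $W(u)$ is a subset of $S(u)$, and $W(v)\subseteq W(u)$ for all $v\in\Suc_1(u)$.
\item If $u'\neq u$ is a leader of the same level, then $W(u)\cap W(u')=\emptyset$.
\item Let $v\in\Suc_1(u)$ and $h\notin T_u$. If $S(h)$ meets $S(v)$, then $t(h)<t(v)$. If $\mu(h)=1$, then $S(h)$ contains all or none of the rows of $S(v)$, and likewise for the columns.
\end{enumerate}
\end{lemma}
\begin{proof}
A node $g\in K_u-\set{u}$ is not below a successor of $u$, so it is not enclosed by $u$.
Thus it has a contact $h\notin T_u$, and $g\wedge h$ is the attachment required in (i).

Let $x$ be a point meeting $S(v)$, where $v\in\Suc_1(u)$.
If $x$ is a singleton, then $x\subseteq S(v)\subseteq S(u)$.
Otherwise $x$ is the set of a pin, which is a contact of $v$ and hence lies in $T_u$.
This proves the first half of (ii).
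The second half follows by applying the first half to $v$.

A point in $W(u)\cap W(u')$ would make a successor of $u$ linked to a successor of $u'$, by Observation~\ref{obs:points}(i).
Their common contact would lie in $T_u\cap T_{u'}$, which is empty.
This proves (iii).

In (iv), the node $h$ is not a contact of $v$.
This gives the first assertion, and the second then follows from (M4).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call a core $K$ a \emph{$(p,q)$-core} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item every node of $K$ other than the root has fewer than $p$ attachments, and
\item the children of each node of $K$ can be colored with $q$ colors so that distinct linked children get distinct colors.
\end{enumerate}
The argument has two phases.
In Phase~1 we convert a construction sequence of $D$ into a model with a $(k^2,3k^3+1)$-core whose terminals are pins.
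In Phase~2 we show that such a core forces the digraph into a class $\Sigma(N,d)$.
That part is an induction on $p$, in which each unfolding lowers $p$ by one.

\subsection*{Phase 1: Building a model}
Let $V$ be the vertex set of $D$, and fix a construction sequence of radius-$12$ width at most $k$.
Number its resolving steps \emph{backwards} by $1,\ldots,m$, so that step $m$ is performed first.
Suppose that step $i$ resolves $X_i\times Y_i$ while the partition is $\calP_i$.
Let $R_i$ be the undirected graph of resolved pairs right after this step.
For $j\geq i$, the partition $\calP_j$ refines $\calP_i$, and any two vertices of $X_j\cup Y_j$ are at distance at most $2$ in $R_i$.
Put $\calP_0=\set{V}$, and let $\calP_\infty$ be the partition into singletons.

A \emph{cell} of time $i\in\set{0,\ldots,m,\infty}$ is a triple $(i,X,Y)$ with $X,Y\in\calP_i$.
It is above $(j,X',Y')$ if $i\leq j$, $X'\subseteq X$, and $Y'\subseteq Y$.
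In this way the cells form a tree with root $(0,V,V)$.
The \emph{marked} cells are $e_i=(i,X_i,Y_i)$ for $i\in[m]$, and $(\infty,\set{v},\set{v})$ for $v\in V$.

Take one row and one column for each vertex.
For a cell $g$, let $S(g)$ consist of the rows of $X$ and the columns of $Y$, over all marked cells $(j,X,Y)$ below $g$.
Let $V(g)$ be the set of vertices whose row or column is in $S(g)$.
The nodes of our model $\calM$ are the root, the marked cells of time $\infty$, and all cells $g=(i,X,Y)$ with
\[
i\in[m],\qquad S(g)\neq\emptyset,\qquad \set{X,Y}\cap\set{X_i,Y_i}\neq\emptyset.
\]
They inherit the tree order of the cells.
Every marked cell is a node.

Let $\lambda(e_i)=1$ if step $i$ is positive, and $\lambda(e_i)=0$ otherwise.
Put $\mu(e_i)=\lambda(e_i)+\lambda(e)$ modulo $2$, where $e$ is the lowest marked cell strictly above $e_i$; the second term is omitted if there is no such cell.
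All other nodes get weight $0$.

Conditions (M1)--(M3) are clear.
Condition (M4) holds because the rows of $S(e_i)$ correspond to a whole part of $\calP_i$, and so do its columns.
The points of $\calM$ correspond to the vertices of $D$.
For distinct vertices $v,v'$, the sum defining $D(\calM)(v,v')$ telescopes to $\lambda(e_i)$, where $i$ is largest with $(v,v')\in X_i\times Y_i$.
This is the step that resolves $(v,v')$.
Hence $D(\calM)=D$.

\begin{claim}
The nodes of finite time form a $(k^2,3k^3+1)$-core of $\calM$.
\end{claim}
\begin{proof}
Consider a node $g$ of time $i\in[m]$.
Call a marked cell \emph{late} if its time is at least $i$.
Let $U_0=V(e_i)$, and let $U_{\ell+1}$ be the union of all sets $V(e)$ that meet $U_\ell$, where $e$ is late.
Then $U_0\subseteq U_1\subseteq\cdots$, and $U_\ell$ lies in a ball of radius $2\ell+2$ in $R_i$.
So $U_5$ meets at most $k$ parts of $\calP_i$.
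Call a cell of time $i$ \emph{near} if both of its parts meet $U_5$.
There are at most $k^2$ near cells.

If $h$ is a node of time $j\in[m]$, then $h$ shares a part with $e_j$, so $V(e)$ meets $V(e_j)$ for every marked cell $e$ below $h$.
In particular, $V(g)\subseteq U_1$.
Furthermore,
\begin{equation}\tag{$\star$}\label{eq:contact}
V(h)\subseteq U_4\quad\text{for every contact $h$ of $g$.}
\end{equation}
This is obvious if $h$ is a pin.
If $h$ has finite time $j$, then some marked cell $e$ below $h$ satisfies $V(e)\subseteq U_2$.
It follows that $V(e_j)\subseteq U_3$, and then $V(h)\subseteq U_4$.

By~\eqref{eq:contact}, the cell of time $i$ above a contact $h$ of $g$ is near.
This cell determines $g\wedge h$, and it differs from the near cell $g$ when $h\notin T_g$.
So $g$ has fewer than $k^2$ attachments, which proves (a).

For (b), fix a node $f$ of finite time.
We first show that each row or column $a$ belongs to the sets of at most $k^2$ children of $f$ of finite time.
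Among these children choose $g$ with the largest time $i$, and use the notation above.
Let $g'$ be any of these children, and let $e$ be a marked cell below $g'$ with $a\in S(e)$.
Suppose that $e=e_j$ for some $j<i$.
The cell of time $j$ above $g$ shares with $e_j$ the part containing the vertex of $a$, so it is a node.
As $t(f)<t(g')\leq j<i$, this node lies strictly between $f$ and its child $g$, a contradiction.
Thus $e$ is late and $V(e)\subseteq U_2$.
The cell of time $i$ above $e$ is therefore near, and it lies below $g'$.
No cell lies below two children of $f$, so there are at most $k^2$ choices for $g'$.

Now let $g$ be any child of $f$ of finite time $i$, again with the notation above.
We count the children $g'$ of $f$ that are linked to $g$ and satisfy $t(g')\leq i$.
Take a common contact $h$, an element $a\in S(h)\cap S(g')$, and a marked cell $e$ below $g'$ with $a\in S(e)$.
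By~\eqref{eq:contact}, the vertex of $a$ lies in $U_4$.
If $e$ is late, then $V(e)\subseteq U_5$, so $g'$ is above a near cell.
This accounts for at most $k^2$ children.
If $e$ is not late, then $S(g')\supseteq S(e)$ contains all rows, or all columns, of a part of $\calP_i$ that meets $U_4$.
By the previous paragraph, this accounts for at most $2k\cdot k^2$ children.
In total there are at most $3k^3$.

Finally, a pin is its own only contact.
So a child of $f$ that is a pin is linked to no other pin, and to at most $2k^2$ children of finite time.
Coloring the children greedily in order of increasing time uses at most $3k^3+1$ colors.
\end{proof}

\subsection*{Phase 2: Iterating the unfolding}
Fix $q\geq1$, and define
\[
\alpha_0=q+1,\qquad \alpha_{p+1}=5\alpha_p^2,\qquad \delta_0=0,\qquad \delta_{p+1}=2\delta_p+2.
\]
The next lemma allows nontrivial models below the terminals.
This will let us apply the induction hypothesis to two consecutive layers, one after the other.

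\begin{lemma}\label{lem:induction}
Let $K$ be a $(p,q)$-core of a model $\calM$, and let $N\geq2$ and $d\geq3$.
If $D(\calM_\tau)\in\Sigma(N,d)$ for every terminal $\tau$ of $K$, then $D(\calM)\in\Sigma(\alpha_pN,d+\delta_p)$.
\end{lemma}
\begin{proof}
We use induction on $p$.
Let $r$ be the root.
If $p=0$, then $K=\set{r}$, and the terminals are the children of $r$.
Color them as in (b).
By Observation~\ref{obs:points}, the sum of the digraphs $D(T_\tau)$ over one color class is a disjoint union of the digraphs $D(\calM_\tau)$ and isolated vertices.
So it lies in $\Sigma(N,d)$.
Moreover, $D(\set{r})\in\Sigma(2,3)$ by Observation~\ref{obs:closure}(iv).
Since $qN+2\leq\alpha_0N$, the base case holds.

Assume the lemma for $p$, and write $\alpha=\alpha_p$ and $\delta=\delta_p$.
Let $K$ be a $(p+1,q)$-core, and unfold it.
For a leader $u$ put
\[
Z_u^+=\bigcup\nolimits_{v\in\Suc_1(u)}Z_v\qquad\text{and}\qquad E_u=D(Z_u^+).
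\]
All arcs of $E_u$ have both ends in $W(u)$, and
\begin{equation}\label{eq:sum}
D(\calM)=D(Z_r)+\sum_{u\text{ leader}}E_u.
\end{equation}
By Lemma~\ref{lem:unfold}, the sets $W(z)$ with $z\in\Suc_3(u)$ are pairwise disjoint subsets of $W(u)$.
Obtain $\overline W(u)$ from $W(u)$ by shrinking each nonempty one of them to a single element, and let $\bar x$ denote the image of $x\in W(u)$.

\begin{claim}
For every leader $u$ there are a digraph $H_u\in\Sigma(\alpha^2N,d+2\delta)$ on $\overline W(u)$ and constants $\varepsilon_z\in\set{0,1}$, for $z\in\Suc_3(u)$, such that every proper pair $(x,x')$ of points in $W(u)$ satisfies
\[
E_u(x,x')=
\begin{cases}
\varepsilon_z&\text{if $x,x'\in W(z)$ with $z\in\Suc_3(u)$,}\\
H_u(\bar x,\bar x')&\text{if $\bar x\neq\bar x'$.}
\end{cases}
\]
\end{claim}
\begin{proof}
We modify $\calM_u$ into a model $\calM'$.
First set all weights outside $Z_u^+$ to $0$.
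Then do the following for each $z\in\Suc_3(u)$ with $W(z)\neq\emptyset$.
Delete all pins whose sets belong to $W(z)$.
Choose a row $a_z$ and a column $b_z$ from points of $W(z)$; the set of any successor of $z$ provides both.
Add a new pin $\pi_z$ with set $\set{a_z,b_z}$, as a child of the lowest remaining node whose set contains $a_z$ and $b_z$.

By Lemma~\ref{lem:unfold}(ii) and (M2), this lowest node exists and lies in $T_z$.
It is not a pin, since the other pins avoid the points of $W(z)$.
The deleted pins also lie in $T_z$, by Observation~\ref{obs:points}(ii).
Conditions (M1)--(M3) are preserved by construction.
Condition (M4) is trivial for a new pin, which has one row and one column.
So $\calM'$ is a model.

Let $v\in\set{u}\cup\Suc_1(u)$.
We check that $K_v$ is a $(p,q)$-core of $\calM'_v$.
The nodes of $K_v$ have the same children as before.
Let $g$ be a node of $K_v$ or a child of such a node, and suppose that a new pin $\pi_z$ is a contact of $g$ in $\calM'_v$.
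Then $z\in T_v$, and $S(g)$ meets $S(z)$.
Let $y\in\Suc_2(u)$ be the leader that has $z$ as a successor.
Either $g=y$ or $g\notin T_y$.
In both cases $t(g)<t(z)$, by (M1) or by Lemma~\ref{lem:unfold}(iv).
Thus $z$ is a contact of $g$ in $\calM$, and $g\wedge\pi_z=g\wedge z$.

Consequently, children of a node of $K_v$ that are linked in $\calM'_v$ are linked in $\calM$, so (b) holds.
Also, every attachment of $g\in K_v-\set{v}$ in $\calM'_v$ is an attachment of $g$ in $\calM$ that lies in $T_v$.
In $\calM$ the node $g$ has at most $p$ attachments, and by Lemma~\ref{lem:unfold}(i) one of them is outside $T_v$.
So (a) holds as well.

We now apply the induction hypothesis twice.
Let $v\in\Suc_1(u)$.
A terminal of $K_v$ in $\calM'_v$ is either a terminal of $K$, whose model is unchanged, or a member of $\Suc_2(u)$, below which all weights are now $0$.
Hence $D(\calM'_v)\in\Sigma(\alpha N,d+\delta)$.
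Next, a terminal of $K_u$ in $\calM'$ either belongs to $\Suc_1(u)$ or has only weights $0$ below it.
Hence $D(\calM')\in\Sigma(\alpha^2N,d+2\delta)$.

Represent each shrunken set $W(z)$ by the point $\set{a_z,b_z}$ of $\calM'$.
The other elements of $\overline W(u)$ are points of $\calM'$ already, by Lemma~\ref{lem:unfold}(ii) and Observation~\ref{obs:points}(ii).
Let $H_u$ be the subdigraph of $D(\calM')$ induced on $\overline W(u)$.

The set $Z_u^+$ avoids $T_y$ for all $y\in\Suc_2(u)$.
So by Lemma~\ref{lem:unfold}(iv), the value $F_{Z_u^+}(a,b)$ does not change when a row $a\in S(z)$ is replaced by $a_z$, or when a column $b\in S(z)$ is replaced by $b_z$.
Since the points of $W(z)$ are subsets of $S(z)$, the claim follows with $\varepsilon_z=F_{Z_u^+}(a_z,b_z)$.
When $W(z)$ is empty, $\varepsilon_z$ is arbitrary.
\end{proof}

The sum in~\eqref{eq:sum} may involve arbitrarily many levels.
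However, all levels in one residue class modulo $3$ can share their partial orders.
Working upwards from the lowest leaders, define
\[
E_u^*=E_u+\sum_{z\in\Suc_3(u)}E_z^*.
\]
All arcs of $E_u^*$ have both ends in $W(u)$.

\begin{claim}
For every leader $u$ and every $\varepsilon\in\set{0,1}$, there is a digraph in $\Sigma(\alpha^2N+2,d+2\delta)$ with vertex set $W(u)$ that agrees with $E_u^*+\varepsilon$ on all proper pairs of points in $W(u)$.
\end{claim}
\begin{proof}
We may assume the claim for all $z\in\Suc_3(u)$.
Start with $H_u$.
If $\varepsilon=1$, complement it by adding a linear order and its reverse.
For each shrunken set $W(z)$, substitute the digraph that the claim provides for $z$ and $\varepsilon+\varepsilon_z$.
The result lies in $\Sigma(\alpha^2N+2,d+2\delta)$ by Observation~\ref{obs:closure}.
On proper pairs inside some $W(z)$ we have $E_u^*=\varepsilon_z+E_z^*$, and on the other proper pairs we have $E_u^*=E_u$.
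So the result has the required values.
\end{proof}

For $j\in\set{0,1,2}$, take these digraphs with $\varepsilon=0$ for all leaders of level $j$.
Their vertex sets are disjoint by Lemma~\ref{lem:unfold}(iii).
Form their union, and add the missing points as isolated vertices.
The sum of the three resulting digraphs agrees with $\sum_uE_u$ on all proper pairs.
Discarding the arcs that are not proper pairs, we obtain from Observation~\ref{obs:closure} that
\[
\sum_{u\text{ leader}}E_u\in\Sigma(3\alpha^2N+6,\,d+2\delta+2).
\]

It remains to handle $D(Z_r)$.
Every child of $r$ in $K$ is a successor of $r$.
So $Z_r$ consists of $r$ and the sets $T_\tau$, for the terminals $\tau$ of $K$ that are children of $r$.
Set all weights outside $Z_r$ to $0$ and apply the base case to the core $\set{r}$.
This gives $D(Z_r)\in\Sigma(\alpha_0N,d)$.
Since $\alpha\geq\alpha_0\geq2$ and $N\geq2$, we have $3\alpha^2N+6+\alpha_0N\leq5\alpha^2N$.
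By~\eqref{eq:sum}, the induction step is complete.
\end{proof}

We apply Lemma~\ref{lem:induction} to the model from Phase~1, with $p=k^2$ and $q=3k^3+1$.
Its terminals are pins, whose digraphs have one vertex, so we can take $N=2$ and $d=3$.
The recurrences give $5\alpha_p=(5q+5)^{2^p}$ and $\delta_p=2^{p+1}-2$.
As $5q+5\leq25k^3$, we conclude that
\[
D\in\Sigma\bigl((25k^3)^{2^{k^2}},\,2^{k^2+1}+1\bigr),
\]
which is the assertion of Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorem~\ref{thm:chi} and Corollary~\ref{cor:more}}\label{sec:chi}

With Theorem~\ref{thm:main} in hand, the remaining deductions are standard.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
By Theorem~\ref{thm:main}, the arcs of $D$ are determined by linear orders $<_1,\ldots,<_b$, where $b$ depends only on $k$.
For $I\subseteq[b]$, let $Q_I$ be the intersection of the orders $<_i$ with $i\in I$ and the reverses of the orders $<_i$ with $i\notin I$.
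The strict partial orders $Q_I$ partition the ordered pairs of distinct vertices, and the arc set of $D$ is the union of some of them.

Choose $\prec$ with $\omega(D^\prec)=\vec\omega(D)$.
For each $Q_I$ contained in $D$, let $Q_I'$ be its intersection with the reverse of $\prec$.
This is again a partial order, and its chains are cliques of $D^\prec$.
So its height is at most $\vec\omega(D)$.
Color each vertex with the list of its heights in the orders $Q_I'$.
This uses at most $\vec\omega(D)^{2^b}$ colors.
The ends of an edge of $D^\prec$ are comparable in some $Q_I'$, so they get different colors.
Therefore all arcs inside a color class go forward in $\prec$, and each class induces an acyclic subdigraph.
We can take $c=2^b$.
The statement on twin-width follows from Observation~\ref{obs:tww}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
For (i) we use a theorem of Dreier and Toru\'nczyk~\cite{DT25}: every first-order transduction of a graph class of bounded merge-width has bounded merge-width.
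Given a poset of height at most $h$, color its elements by their heights.
Two elements are comparable exactly when the cover graph joins them by a path on at most $h$ vertices with strictly monotone colors.
So the comparability graphs of the posets in question form a transduction of $\mathcal C$, and they have bounded Boolean dimension by Theorem~\ref{thm:main}.
One further linear order, namely any linear extension, recovers the poset from its comparability graph.

For (ii), let $D\in\Sigma(N,d)$.
For each summand $Q$, let $\rho_1(x),\ldots,\rho_d(x)$ be the positions of $x$ in $d$ linear orders whose intersection is $Q$, and put
\[
M_Q(x,y)=-1+\sum_{i=1}^d(d+1)^{\rho_i(x)-\rho_i(y)}.
\]
This matrix has rank at most $d+1$.
It is negative when $x<y$ in $Q$, and positive otherwise.
The entrywise product of these $N$ matrices is negative on the arcs of $D$ and positive elsewhere, and its rank is at most $(d+1)^N$.
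By Theorem~\ref{thm:main}, the same $N$ and $d$ work for all graphs in $\mathcal C$.
\end{proof}

\end{document}
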